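\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bddelta}{\boldsymbol{\delta}}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title[Rational points near manifolds]{Counting rational points near manifolds: a short proof via successive minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hickman, Srivastava and Wright bounded the number of rational points near a submanifold of Euclidean space which is curved in every normal direction. We give a short proof of their theorem, in all dimensions and codimensions, without Fourier analysis. It rests on one averaging inequality for a height function of Eskin--Margulis--Mozes type. The same argument recovers, and sharpens, their estimate for Gaussian rationals.
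\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let $\cM \subset \R^{n+R}$ be a bounded submanifold of dimension $n$. For $Q \in \N$ and $\delta \in (0,1/4)$, set
\begin{equation*}
N_{\cM}(Q,\delta) := \#\big\{(p,q) \in \Z^{n+R} \times \Z : 1 \leq q \leq Q,\ \mathrm{dist}(\cM, p/q) \leq \delta/q\big\},
\end{equation*}
with distance measured in the $\ell^\infty$ norm. Volume considerations predict a count of order $\delta^R Q^{n+1}$. The problem is to find how small $\delta$ can be while this remains an upper bound. We work under the following hypothesis, due to Schindler and Yamagishi \cite{SY}.

\begin{definition}
Let $X \Subset U \subseteq \R^n$ be nonempty open sets and let $f \colon U \to \R^R$ be of class $C^2$. The graph $\cM = \{(x,f(x)) : x \in X\}$ satisfies the \textit{curvature condition} if
\begin{equation}\label{CC}\tag{CC}
\theta_1 f_1''(x) + \dots + \theta_R f_R''(x) \textrm{ is invertible for all $x \in U$ and $\theta \in \R^R \setminus \{0\}$.}
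\end{equation}
\end{definition}

For $R = 1$ this is nonvanishing Gaussian curvature. Essentially sharp bounds are then due to Huxley \cite{Huxley} and Vaughan--Velani \cite{VV} when $n = 1$, and to Huang \cite{Huang} when $n \geq 2$. Huang's Fourier analytic method was extended to higher codimension in \cite{SY} and developed further by Srivastava \cite{Sri}.

\subsection{The refined estimate}
Our aim is a short proof of the main theorem of Hickman, Srivastava and Wright \cite[Theorem 1.3]{HSW}. In their notation it reads $\mathfrak{e}(n,R) \geq \frac{(n+2)R}{n+2R}$, and they take $f$ to be smooth.

\begin{theorem}\label{thm: main}
Let $n, R \geq 1$ and suppose $\cM \subset \R^{n+R}$ satisfies \eqref{CC}. For all $\nu > 0$, $Q \in \N$ and $\delta \in (0,1/4)$,
\begin{equation*}
N_{\cM}(Q,\delta) \ll_{\cM, \nu} \delta^R Q^{n+1} + Q^{n+1-\frac{(n+2)R}{n+2R}+\nu}.
\end{equation*}
\end{theorem}

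We also obtain the non-isotropic version (Theorem~\ref{thm: aniso}). Moreover, one may take $\nu = 0$ unless $R = 1$ and $n \leq 2$ (Remark~\ref{rmk: endpoint}).

The proof in \cite{HSW} alternates between $\cM$ and a family of Legendre duals. It uses Poisson summation, variable coefficient stationary phase, summation by parts and a sequence of nested weights. One of its two self-improving lemmas, and the analysis of the resulting recursion of exponents, come from \cite{Sri}.\footnote{For $(n,R) = (1,1)$ and $(2,2)$, that recursion \cite[\S3.4]{HSW} converges to the fixed points $3/2$ and $2$, rather than to the required $1$ and $5/3$. These two cases are attributed in \cite{HSW} to earlier papers. The proof given here includes both.}

We use none of this. The cone over $\cM$ is covered by boxes, and mapping each box to a cube turns the integer lattice into a unimodular lattice. The exponent in Theorem~\ref{thm: main} corresponds to boxes of volume $1$. It therefore suffices to show that these lattices are, on average, not very degenerate. An induction on scales reduces this to an estimate for a single linear subspace (Lemma~\ref{lem: subspaces}), which involves only polynomials of degree at most $2$. The outside inputs are Minkowski's second theorem, the standard bound for lattice points in a ball, and the sublevel set bound for a quadratic polynomial.

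The general strategy has well-known sources. The height function and the iteration of an averaging inequality are due to Eskin, Margulis and Mozes \cite{EMM}. We write the height as a maximum, as do Benoist and Quint \cite{BQ}, and allow a logarithmic loss at each step, as in \cite{KKLM}. Lattices attached to tangent boxes are used for rational points near manifolds by Beresnevich \cite{Ber} and Beresnevich--Yang \cite{BY}. Two recent works are close in spirit. Streck \cite{Streck} gives a short proof for planar curves using successive minima, duality and the determinant method. In \cite[Appendix B]{Nek}, the height from \cite{EMM} is tracked through rescalings to count lattice points near a graph which may have only one nonzero principal curvature. Our contribution is Lemma~\ref{lem: subspaces}, together with the observation that it yields Theorem~\ref{thm: main}.

\subsection{A variant: Gaussian rationals}
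Let $X \Subset U \subseteq \C^m$ be open, let $f \colon U \to \C$ be holomorphic with $\det f''$ nowhere zero, and let $\cM \subset \C^{m+1}$ be the graph of $f$ over $X$. Let $N^{\C}_{\cM}(Q,\delta)$ count the pairs $(p,q) \in \Z[i]^{m+1} \times \Z[i]$ with $0 < |q|_\infty \leq Q$ and $\mathrm{dist}(\cM, p/q) \leq \delta/|q|_\infty$. Here the $\ell^\infty$ norm is taken over real and imaginary parts.

\begin{theorem}\label{thm: cplx}
For $Q \geq 3$ and $\delta \in (0,1/4)$, we have
\begin{equation*}
N^{\C}_{\cM}(Q,\delta) \ll_{\cM} \delta^2 Q^{2m+2} + Q^{2m}\cE(Q),
\end{equation*}
where $\cE(Q) = 1$ if $m \geq 3$ and $\cE(Q) = \exp(\kappa_m \sqrt{\log Q \log\log Q})$ for some constant $\kappa_m$ if $m = 1, 2$.
\end{theorem}

This contains \cite[Theorem 1.8]{HSW}. For $m = 1$ it lowers the second term from $Q^3\log^4 Q$ to $Q^{2+o(1)}$, an improvement suggested in \cite{HSW}.

\subsection*{Structure of the paper}
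Standard tools and the height function are set out in \S\ref{sec: tools}. Theorem~\ref{thm: main} is proved in \S\ref{sec: proof}. The few changes needed for Theorem~\ref{thm: cplx} are given in \S\ref{sec: cplx}.

\section{Notation and technical tools}\label{sec: tools}

\subsection{Notational conventions}
We write $|\cdot|$ for the Euclidean norm and for Lebesgue measure, $\|\cdot\|$ for the operator norm, $\bbB$ for the closed unit ball of $\R^n$, and $s_+ := \max\{s,0\}$. The open $t$-neighbourhood of $X$ is $X_t$. Constants in $\ll$, $\sim$ and $O(\cdot)$ depend only on $f$, $X$ and the dimensions, unless a subscript indicates otherwise. In particular, they do not depend on the parameters $T, M \geq 2$ below.

\subsection{Sublevel sets}
Suppose $F \gg T^{-1}$ on $\bbB$ and $|\{y \in \bbB : F(y) \leq t\}| \ll t^s$ for all $t$ below some small constant. A dyadic decomposition of the range of $F$ gives
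\begin{equation}\label{eq: dyadic}
\int_{\bbB} F^{-p} \ll_{p,s} T^{(p-s)_+}\log T \qquad \textrm{for $p > 0$.}
\end{equation}
We also need the quadratic case of the Remez inequality \cite{BG}. If $\phi$ is a real polynomial of degree at most $2$ with a coefficient of size $\gg 1$, then
\begin{equation}\label{eq: Remez}
|\{y \in \bbB : |\phi(y)| \leq t\}| \ll t^{1/2}.
\end{equation}

\subsection{Jacobians}
Let $A \in \mathrm{GL}_D(\R)$ and let $W \subset \R^D$ be a subspace of dimension $0 < k < D$. Let $J_W(A)$ be the factor by which $A$ multiplies $k$-dimensional volume on $W$, and $\sigma$ the uniform probability measure on the unit sphere $S(W)$ of $W$. Then
\begin{align}
J_W(A)^{-1} &= \int_{S(W)} |Av|^{-k} \ud\sigma(v), \label{eq: polar}\\
J_W(A) &= J_{W^\perp}(A^{-\top}) && \textrm{if $\det A = 1$,} \label{eq: perp}\\
J_W(A) &\geq J_{W'}(A) \min_{v \in S(W)} |Av| && \textrm{if $W'$ is a hyperplane in $W$.} \label{eq: base}
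\end{align}
For \eqref{eq: polar}, compute the volume of $\{v \in W : |Av| \leq 1\}$ in polar coordinates. For \eqref{eq: perp}, rotate so that $W = AW = \R^k \times \{0\}$, which makes $A$ block triangular. Finally, \eqref{eq: base} holds because volume is base times height.

\subsection{The height of a lattice}
Let $\lambda_1 \leq \dots \leq \lambda_D$ be the successive minima of a lattice $\Lambda$ of rank $D$, with respect to the Euclidean norm. Minkowski's second theorem \cite[Chapter VIII]{Cassels} states that $\lambda_1 \cdots \lambda_D \sim \mathrm{covol}(\Lambda)$. Any ball of radius $r$ contains $O(\prod_i (1 + r/\lambda_i))$ points of $\Lambda$: see \cite{Henk} for balls centred at the origin, and take differences for the general case.

For $\Lambda \subset \R^D$ unimodular, define
\begin{equation*}
h(\Lambda) := \max_{0 \leq k \leq D} h_k(\Lambda), \qquad h_k(\Lambda) := \frac{M^{-k(D-k)}}{\lambda_1 \cdots \lambda_k}.
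\end{equation*}
Here $h_0 = 1$ and $h_D \sim 1$. Expanding the product above, we find that
\begin{equation}\label{eq: ball}
\#\{v \in \Lambda : |v - z| \leq r\} \ll r^D + r^{D-1} M^{D^2} h(\Lambda) \qquad \textrm{for $z \in \R^D$, $r \geq 1$.}
\end{equation}
The weights $M^{-k(D-k)}$ ensure that, near a given lattice, only one subspace of each dimension affects $h$.

\begin{lemma}[\textit{cf.} \cite{EMM, BQ}]\label{lem: height}
For each unimodular $\Lambda \subset \R^D$ there are subspaces $W_k$ of dimension $k$ such that
\begin{equation*}
h(A\Lambda) \ll 1 + h(\Lambda) \sum_{k=1}^{D-1} J_{W_k}(A)^{-1}
\end{equation*}
for all $A \in \mathrm{SL}_D(\R)$ with $\|A\|\|A^{-1}\| < M^2$.
\end{lemma}

\begin{proof}
Choose linearly independent $v_i \in \Lambda$ with $|v_i| = \lambda_i$, and let $W_k$ be the span of $v_1, \dots, v_k$. Let $\mu_i$ be the minima of $A\Lambda$ and pick $k$ with $h(A\Lambda) = h_k(A\Lambda)$. If $k \in \{0,D\}$, then $h(A\Lambda) \ll 1$. Otherwise $h_k^2 \geq h_{k-1}h_{k+1}$ at $A\Lambda$, which says that $\mu_{k+1} \geq M^2\mu_k$. Hence
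\begin{equation*}
|Av_i| \leq \|A\|\lambda_k \leq \|A\|\|A^{-1}\|\mu_k < \mu_{k+1} \qquad \textrm{for $1 \leq i \leq k$.}
\end{equation*}
The vectors of $A\Lambda$ shorter than $\mu_{k+1}$ therefore span exactly $AW_k$. So $A(\Lambda \cap W_k)$ has minima $\mu_1, \dots, \mu_k$, while $\Lambda \cap W_k$ has minima $\lambda_1, \dots, \lambda_k$. Minkowski's theorem for these two lattices gives $\mu_1 \cdots \mu_k \sim J_{W_k}(A) \lambda_1 \cdots \lambda_k$. Thus $h(A\Lambda) \sim J_{W_k}(A)^{-1}h_k(\Lambda)$.
\end{proof}

\section{Manifolds of arbitrary codimension: Proof of Theorem~\ref{thm: main}}\label{sec: proof}

\subsection{A non-isotropic generalisation}
Put $D := n+R+1$ and write points of $\R^D$ as $(q,a,b) \in \R \times \R^n \times \R^R$. For $\bddelta \in (0,\infty)^R$, let $\cN(Q,\bddelta)$ be the number of $(q,a,b) \in \Z^D$ with
\begin{equation*}
1 \leq q \leq Q, \qquad a/q \in X, \qquad |b_\ell - qf_\ell(a/q)| \leq \delta_\ell \quad \textrm{for $1 \leq \ell \leq R$.}
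\end{equation*}

\begin{theorem}\label{thm: aniso}
Assume \eqref{CC}. For all $\nu > 0$, $Q \in \N$ and $\bddelta \in (0,\infty)^R$,
\begin{equation*}
\cN(Q,\bddelta) \ll_\nu Q^{n+1}\prod_{\ell=1}^R \max\{\delta_\ell, \delta_0\}, \qquad \textrm{where } \delta_0 := Q^{-\frac{n+2}{n+2R}+\nu}.
\end{equation*}
\end{theorem}

To deduce Theorem~\ref{thm: main}, fix an open set $X'$ with $X \Subset X' \Subset U$. Bounded denominators contribute $O(1)$ to $N_{\cM}(Q,\delta)$. Every other pair $(p,q)$ counted, with $p = (a,b)$, has $a/q \in X'$ and $|b - qf(a/q)| \ll \delta$. Now apply Theorem~\ref{thm: aniso} with $X'$ and $\nu/R$ in place of $X$ and $\nu$. Since the product is at most $\delta_1 \cdots \delta_R \max\{1, \delta_0/\min_{\ell \geq 1} \delta_\ell\}^R$, we also recover \cite[Theorem 3.1]{HSW}.

\subsection{Preliminaries}\label{subsec: prelim}
Fix $0 < \rho_* < 1$ such that $K := \overline{X_{3\rho_*}}$ lies in $U$. Given $x \in K$, let $B := f''(x)$, viewed as a symmetric bilinear map $\R^n \times \R^n \to \R^R$, and let $B_\theta := \sum_\ell \theta_\ell f_\ell''(x)$. By \eqref{CC} and compactness,
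\begin{equation}\label{eq: uniform CC}
|B_\theta a| \sim |\theta||a| \qquad \textrm{for $\theta \in \R^R$, $a \in \R^n$.}
\end{equation}
In particular $\theta \mapsto B_\theta a$ is injective for $a \neq 0$, so $R \leq n$ and
\begin{equation}\label{eq: tau}
0 \leq \tau := \frac{R-1}{D} \leq \frac{n-1}{2n+1} < \frac12.
\end{equation}

Define linear maps of $\R^D$ by
\begin{align*}
\Delta_T(q,a,b) &:= (T^{-1}q,\ a,\ Tb), \qquad g_T := T^{-\tau}\Delta_T,\\
P(x)(q,a,b) &:= \big(q,\ a - qx,\ b - qf(x) - f'(x)(a - qx)\big),\\
u_x(y)(q,a,b) &:= \big(q,\ a - qy,\ b - B(y,a) + \tfrac12 qB(y,y)\big).
\end{align*}
The maps $g_T$, $P(x)$ and $u_x(y)$ have determinant $1$. The lattices we study are
\begin{equation*}
\Lambda(x,\rho) := g_{1/\rho}P(x)\Z^D \qquad \textrm{for $x \in K$, $0 < \rho \leq \rho_*$.}
\end{equation*}
The matrices $g_Tu_x(y)$ will describe the passage from scale $\rho$ to scale $\rho/T$. Since $u_x(y)^{-1} = u_x(-y)$, we have
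\begin{equation}\label{eq: dual u}
u_x(y)^{-\top}(q,a,b) = \big(q + a \cdot y + \tfrac12 y \cdot B_by,\ a + B_by,\ b\big).
\end{equation}

\subsection{Averaging mechanism}
Curvature is used only in the next two lemmas. In both, $x \in K$ and $u := u_x$.

\begin{lemma}\label{lem: vectors}
Let $v \in \R^D$ be a unit vector, and let $F(y)$ be either $|\Delta_Tu(y)v|$ or $|(\Delta_Tu(y))^{-\top}v|$. Then
\begin{equation*}
\int_{\bbB} F^{-p} \ll
\begin{cases}
T^{-\frac{n-p}{2n-1}}\log T & \textrm{if $1 \leq p \leq n$,}\\
T^{p-n}\log T & \textrm{if $n \leq p \leq D$.}
\end{cases}
\end{equation*}
\end{lemma}

\begin{lemma}\label{lem: subspaces}
For every subspace $W \subset \R^D$ of dimension $0 < k < D$,
\begin{equation*}
I(W) := \int_{\bbB} J_W\big(g_Tu(y)\big)^{-1} \ud y \ll \log T.
\end{equation*}
\end{lemma}

\begin{proof}[Proof (of Lemma~\ref{lem: vectors})]
Let $v = (q,a,b)$. Write $u(y)v = (\phi_0,\phi_1,\phi_2)$ in the first case and $u(y)^{-\top}v = (\phi_2,\phi_1,\phi_0)$ in the second. Then $\phi_j$ is a polynomial map of degree at most $j$ in $y$, and on $\bbB$ we have
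\begin{equation*}
F \sim T^{-1}|\phi_0| + |\phi_1| + T|\phi_2|, \qquad |\phi_0| + |\phi_1| + |\phi_2| \sim 1.
\end{equation*}
In particular, $F \gg T^{-1}$.

Suppose $F(y) \leq t$ with $t$ small. Then $|\phi_1(y)| \ll t$ and $|\phi_0| \gg 1$. The linear part of $\phi_1$ is $-\phi_0 \mathrm{Id}$ or $B_{\phi_0}$, which has bounded inverse by \eqref{eq: uniform CC}. So $y$ lies within $O(t)$ of the unique zero of $\phi_1$. Thus \eqref{eq: dyadic} applies with $s = n$ and proves the lemma for $p \geq n$.

Next, by \eqref{eq: uniform CC} and the explicit formulae, the constant, linear and quadratic parts of $\phi_2$ have sizes comparable to $|b|$, $|a|$, $|q|$ in some order. So some component of $\phi_2$ has a coefficient of size $\gg 1$. Since $F/T \gg T^{-2} + |\phi_2|$, we may use \eqref{eq: Remez} and then \eqref{eq: dyadic}, with $T^2$ in place of $T$, to get
\begin{equation*}
\int_{\bbB} F^{-1/2} \ll T^{-1/2}\log T.
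\end{equation*}
H\"older's inequality between the exponents $1/2$ and $n$ completes the proof.
\end{proof}

\begin{proof}[Proof (of Lemma~\ref{lem: subspaces})]
We distinguish three ranges of $k$.\medskip

\noindent\underline{Case 1: $k = 1$.} Lemma~\ref{lem: vectors} gives $I(W) \ll T^{\tau - \frac{n-1}{2n-1}}\log T$, and the exponent is nonpositive by \eqref{eq: tau}.\medskip

\noindent\underline{Case 2: $k > R/2 + 1$.} Let $k' := D - k$. We pass to $W^\perp$ by \eqref{eq: perp}, then apply \eqref{eq: polar} and Lemma~\ref{lem: vectors}. This gives
\begin{equation*}
I(W) \ll T^{(k'-n)_+ - k'\tau}\log T.
\end{equation*}
If $k' \leq n$ we are done. Otherwise, since $1 - \tau = (n+2)/D$, the exponent equals
\begin{equation*}
\frac{2(R-1) - (k-2)(n+2)}{D}.
\end{equation*}
This is nonpositive if $R = 1$. It is also nonpositive if $R \geq 2$, because then $n + 2 \geq 4$, and the hypothesis on the integer $k$ means that $2(k-2) \geq R-1$.\medskip

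\noindent\underline{Case 3: $2 \leq k \leq R/2 + 1$.} Choose a hyperplane $W'$ of $W$ on which $q = 0$, and let $G(y) := \min_{v \in S(W)}|\Delta_Tu(y)v|$. By \eqref{eq: base} and Cauchy--Schwarz,
\begin{equation}\label{eq: CS}
I(W) \leq T^{k\tau}\Big(\int_{\bbB} J_{W'}\big(\Delta_Tu(y)\big)^{-2} \ud y\Big)^{1/2}\Big(\int_{\bbB} G^{-2}\Big)^{1/2}.
\end{equation}

For the first integral, let $v = (0,a,b) \in S(W')$. Then
\begin{equation*}
T^{-1}|\Delta_Tu(y)v| \gg T^{-1} + |b - B(y,a)|.
\end{equation*}
If $|b - B(y,a)| \leq t$ for some $y \in \bbB$ and small $t$, then $|a| \gg 1$. The map $y \mapsto B(y,a)$ has transpose $\theta \mapsto B_\theta a$, so by \eqref{eq: uniform CC} it has $R$ singular values $\gg 1$. Such $y$ therefore form a set of measure $O(t^R)$. As $2(k-1) \leq R$, it follows from \eqref{eq: polar}, Jensen's inequality and \eqref{eq: dyadic} that the first integral is at most
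\begin{equation*}
\sup_{v \in S(W')} \int_{\bbB} |\Delta_Tu(y)v|^{-2(k-1)} \ud y \ll T^{-2(k-1)}\log T.
\end{equation*}

For the second integral, note that $G \gg T^{-1}$. If $G(y) \leq t$ with $t$ small, then a minimising vector $(q,a,b)$ has $|q| \gg 1$ and $|y - a/q| \ll t$, as in the previous proof. So $y$ lies within $O(t)$ of
\begin{equation*}
\{a' \in \R^n : (1,a',b') \in W \textrm{ for some } b'\},
\end{equation*}
an affine subspace of dimension at most $k-1$. By \eqref{eq: dyadic} with $s = n-k+1$, the second integral is $O(T^{(k+1-n)_+}\log T)$.

Substituting into \eqref{eq: CS}, we obtain
\begin{equation*}
I(W) \ll T^{k\tau - (k-1) + \frac12(k+1-n)_+}\log T.
\end{equation*}
If $n \geq 3$, then $k \leq n/2 + 1 < n$, and the exponent is $k\tau - (k-1) < 1 - k/2 \leq 0$. Otherwise $n = R = k = 2$, and the exponent is $\frac25 - 1 + \frac12 < 0$.
\end{proof}

\subsection{Iteration scheme}\label{subsec: iteration}
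It remains to bound the average height of $\Lambda(x,\rho)$ and to convert this into a count.

\begin{proof}[Proof (of Theorem~\ref{thm: aniso})]
Define $h$ with $M := T^2$. We take $T$ large enough that Lemma~\ref{lem: height} applies to $A = g_Tu_x(y)$ for all $x \in K$ and $y \in \bbB$. This is possible since $\|A\|\|A^{-1}\| \ll T^2$.\medskip

\noindent\textit{Step 1: Changing scale}. Let $x \in X_{2\rho}$, $y \in \bbB$ and $x' := x + \rho y$. Direct calculation shows that $g_{1/\rho}P(x')P(x)^{-1}g_{1/\rho}^{-1}$ sends $(q,a,b)$ to
\begin{equation*}
\Big(q,\ a - qy,\ b - \frac{f'(x') - f'(x)}{\rho}\,a + q\,\frac{f(x) - f(x') + \rho f'(x')y}{\rho^2}\Big).
\end{equation*}
By Taylor's theorem and the uniform continuity of $f''$ on $K$, this map is $(\mathrm{Id} + E)u_x(y)$, where $\|E\| \to 0$ as $\rho \to 0$, uniformly in $x$ and $y$. Hence
\begin{equation*}
\Lambda(x + \rho y, \rho/T) = (\mathrm{Id} + g_TEg_T^{-1})\,g_Tu_x(y)\,\Lambda(x,\rho).
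\end{equation*}
Choose $0 < \rho_T \leq \rho_*$ so that $T^2\|E\| \leq 1/2$ for $\rho \leq \rho_T$. The first matrix on the right then changes each successive minimum by a factor of at most $2$. Therefore
\begin{equation}\label{eq: scale}
h\big(\Lambda(x + \rho y, \rho/T)\big) \ll h\big(g_Tu_x(y)\Lambda(x,\rho)\big) \qquad \textrm{for $\rho \leq \rho_T$.}
\end{equation}

\noindent\textit{Step 2: The average height}. Set
\begin{equation*}
H(\rho) := \int_{X_{2\rho}} h\big(\Lambda(x,\rho)\big) \ud x.
\end{equation*}
For each $y \in \bbB$ we have $X_{2\rho/T} \subseteq X_{2\rho} + \rho y$. Averaging in $y$ and using \eqref{eq: scale} gives
\begin{equation*}
H(\rho/T) \ll \int_{X_{2\rho}}\int_{\bbB} h\big(g_Tu_x(y)\Lambda(x,\rho)\big) \ud y \ud x.
\end{equation*}
Apply Lemma~\ref{lem: height} to $\Lambda(x,\rho)$, noting that the subspaces $W_k$ do not depend on $y$. If $\omega(T)$ denotes the supremum of $I(W)$ over $x$ and $W$, we obtain
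\begin{equation}\label{eq: recursion}
H(\rho/T) \ll 1 + \omega(T)H(\rho) \qquad \textrm{for $\rho \leq \rho_T$.}
\end{equation}
Since $H \gg 1$, Lemma~\ref{lem: subspaces} turns this into
\begin{equation}\label{eq: log recursion}
H(\rho/T) \leq (C\log T)H(\rho) \qquad \textrm{for $\rho \leq \rho_T$,}
\end{equation}
with $C$ independent of $T$. Now fix $T = T(\nu)$ so large that $C\log T \leq T^{\nu/2}$. The function $H$ is bounded on $[\rho_T/T, \rho_*]$, so iterating \eqref{eq: log recursion} yields
\begin{equation}\label{eq: H bound}
H(\rho) \ll_\nu \rho^{-\nu/2} \qquad \textrm{for $0 < \rho \leq \rho_*$.}
\end{equation}

\noindent\textit{Step 3: Counting}. We may assume $\nu < \frac{n+2}{n+2R}$, so that $Q^{-1} \leq \delta_0 \leq 1$. The box $\prod_{\ell=1}^R [-\delta_\ell, \delta_\ell]$ is covered by $O(\prod_{\ell=1}^R \max\{1, \delta_\ell/\delta_0\})$ balls of radius $\delta_0$. It therefore suffices to show, uniformly in $\eta \in \R^R$, that
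\begin{equation*}
S := \big\{(q,a,b) \in \Z^D : 1 \leq q \leq Q,\ a/q \in X,\ |b - qf(a/q) - \eta| \leq \delta_0\big\}
\end{equation*}
has $O_\nu(\delta_0^RQ^{n+1})$ elements. This is clear for bounded $Q$, so let $Q \geq \rho_*^{-2}$ and put
\begin{equation*}
\rho := (\delta_0/Q)^{1/2} \in [Q^{-1}, \rho_*], \qquad r := Q\rho^{1+\tau}.
\end{equation*}
As $1 + \tau = (n+2R)/D$, we have $r = Q^{(1+\tau)\nu/2} \geq \rho^{-\nu/2}$.

Suppose $(q,a,b) \in S$ and $|x - a/q| \leq \rho$. Then $|a - qx| \leq Q\rho$ and, by Taylor's theorem,
\begin{equation*}
|b - qf(x) - f'(x)(a - qx) - \eta| \ll \delta_0 + Q\rho^2 = 2Q\rho^2.
\end{equation*}
So the point $g_{1/\rho}P(x)(q,a,b)$ of $\Lambda(x,\rho)$ lies within $O(r)$ of $g_{1/\rho}(0,0,\eta)$. For each element of $S$ this happens on a set of $x \in X_{2\rho}$ of measure $\gg \rho^n$. Integrating \eqref{eq: ball} over $X_{2\rho}$, we find that
\begin{equation}\label{eq: count}
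\rho^n\,\#S \ll r^D + r^{D-1}M^{D^2}H(\rho).
\end{equation}
By \eqref{eq: H bound}, $M^{D^2}H(\rho) \ll_\nu r$. Hence
\begin{equation*}
\#S \ll_\nu \rho^{-n}r^D = Q^D\rho^{2R} = \delta_0^RQ^{n+1}. \qedhere
\end{equation*}
\end{proof}

This completes the proof of Theorem~\ref{thm: main}. The rest of the paper records by-products.

\begin{remark}\label{rmk: endpoint}
If $R \geq 2$ or $n \geq 3$, then Theorems~\ref{thm: main} and~\ref{thm: aniso} hold with $\nu = 0$. Indeed, for $R \geq 2$ the final exponent of $T$ is strictly negative in each case of the proof of Lemma~\ref{lem: subspaces}. (Equality in Case 2 would force $n = R = 2$ and $2(k-2) = 1$.) For $R = 1$ and $n \geq 3$ we have $\tau = 0$, and a negative exponent follows from \eqref{eq: polar}, \eqref{eq: perp} and Lemma~\ref{lem: vectors} with $p = \min\{k, D-k\} < n$. So $\omega(T) \to 0$ as $T \to \infty$. For a large fixed $T$, the inequality \eqref{eq: recursion} then gives $H(\rho/T) \leq C + H(\rho)/2$. Thus $H$ is bounded, and Step 3 goes through with $\nu = 0$ and $r = 1$.
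\end{remark}

\section{Counting Gaussian rationals: Proof of Theorem~\ref{thm: cplx}}\label{sec: cplx}

We read the definitions of $\Delta_T$, $P(x)$ and $u_x(y)$ over $\C$. These maps act on $\C \times \C^m \times \C \cong \R^D$, where now $D := 2m+4$, and $x, y \in \C^m \cong \R^n$, where $n := 2m$. We take $\tau := 0$ and $\Lambda(x,\rho) := \Delta_{1/\rho}P(x)\Z[i]^{m+2}$, which is again unimodular.

\begin{proof}[Proof (of Theorem~\ref{thm: cplx})]
We may assume that $Q$ is large.\medskip

\noindent\textit{Step 1: Averaging}. The real transpose of a complex matrix is its conjugate transpose. So \eqref{eq: dual u} holds up to conjugating the input and output, which does not affect norms. Lemma~\ref{lem: vectors} then holds with the same proof, applying \eqref{eq: Remez} to the real or imaginary part of $\phi_2$.

Use that lemma with $p = \min\{k, D-k\} \leq m+2$, together with \eqref{eq: polar} and \eqref{eq: perp}. If $m \geq 3$, then $p < n$ and so $\omega(T) \to 0$. If $m \leq 2$, then $p \leq n$ and $I(W) \ll \log T$, except when $m = 1$ and $k = 3$.

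This exceptional $k$ may be omitted from the sum in Lemma~\ref{lem: height}. Indeed, for the index $k$ selected in its proof, $AW_k$ is spanned by the vectors of $A\Lambda$ shorter than $\mu_{k+1}$. Our lattices $A\Lambda$ are invariant under multiplication by $i$, so this span is a complex subspace and $k$ is even.\medskip

\noindent\textit{Step 2: The average height}. Steps 1 and 2 of \S\ref{subsec: iteration} now apply. If $m \geq 3$, we fix $T$ as in Remark~\ref{rmk: endpoint} and find that $H$ is bounded.

Suppose $m \leq 2$. Since $f$ is smooth, $\|E\| \ll \rho$ and we may take $\rho_T \sim T^{-2}$. Also $\lambda_1(\Lambda(x,\rho)) \gg \rho$, so $H \ll T^{3D}$ on $[\rho_T/T, \rho_*]$. Iterating \eqref{eq: log recursion} gives
\begin{equation*}
H(\rho) \ll T^{3D}(C\log T)^{\log Q/\log T} \qquad \textrm{for $Q^{-1} \leq \rho \leq \rho_*$,}
\end{equation*}
and we choose $\log T = \sqrt{\log Q\log\log Q}$. For every $m$, and suitable $\kappa_m$, we conclude that $M^{D^2}H(\rho) \ll \cE(Q)^{1/4}$ in this range of $\rho$.\medskip

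\noindent\textit{Step 3: Counting}. As before, after enlarging $X$ it suffices to bound the size of the set $S$ of $(q,a,b) \in \Z[i]^{m+2}$ with $0 < |q|_\infty \leq Q$, $a/q \in X$ and $|b - qf(a/q)| \ll \delta$. Put
\begin{equation*}
\delta_0 := \max\{\delta, \cE(Q)^{1/2}Q^{-1}\}, \qquad \rho := (\delta_0/Q)^{1/2}, \qquad r := Q\rho \geq \cE(Q)^{1/4}.
\end{equation*}
The derivation of \eqref{eq: count}, with $\eta = 0$, is unchanged. It yields
\begin{equation*}
\#S \ll \rho^{-2m}r^{2m+4} = \delta_0^2Q^{2m+2} \leq \delta^2Q^{2m+2} + Q^{2m}\cE(Q). \qedhere
\end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{BQ} Y. Benoist and J.-F. Quint, \emph{Random walks on finite volume homogeneous spaces}, Invent. Math. \textbf{187} (2012), 37--59.

\bibitem{Ber} V. Beresnevich, \emph{Rational points near manifolds and metric Diophantine approximation}, Ann. of Math. (2) \textbf{175} (2012), 187--235.

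\bibitem{BY} V. Beresnevich and L. Yang, \emph{Khintchine's theorem and Diophantine approximation on manifolds}, Acta Math. \textbf{231} (2023), 1--30.

\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR-Izv. \textbf{7} (1973), 345--356.

\bibitem{Cassels} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem{EMM} A. Eskin, G. Margulis and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. (2) \textbf{147} (1998), 93--141.

\bibitem{Henk} M. Henk, \emph{Successive minima and lattice points}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{70} (2002), 377--384.

\bibitem{HSW} J. Hickman, R. Srivastava and J. Wright, \emph{Counting rational points near manifolds: a refined estimate, a conjecture and a variant}, arXiv:2512.23204.

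\bibitem{Huang} J.-J. Huang, \emph{The density of rational points near hypersurfaces}, Duke Math. J. \textbf{169} (2020), 2045--2077.

\bibitem{Huxley} M. N. Huxley, \emph{The rational points close to a curve}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{21} (1994), 357--375.

\bibitem{KKLM} S. Kadyrov, D. Kleinbock, E. Lindenstrauss and G. A. Margulis, \emph{Singular systems of linear forms and non-escape of mass in the space of lattices}, J. Anal. Math. \textbf{133} (2017), 253--277.

\bibitem{SY} D. Schindler and S. Yamagishi, \emph{Density of rational points near/on compact manifolds with certain curvature conditions}, Adv. Math. \textbf{403} (2022); arXiv:2103.05281.

\bibitem{Sri} R. Srivastava, \emph{Counting rational points in non-isotropic neighborhoods of manifolds}, Adv. Math. (2025); arXiv:2407.03078.

\bibitem{Streck} L. Streck, \emph{A duality principle for the neighbourhood of manifolds and applications to counting rational points near curves}, arXiv:2610.23797.

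\bibitem{VV} R. C. Vaughan and S. Velani, \emph{Diophantine approximation on planar curves: the convergence theory}, Invent. Math. \textbf{166} (2006), 103--124.

\bibitem{Nek} \emph{Sharp Nekhoroshev stability estimates for Hamiltonians with an indefinite integrable part}, preprint, arXiv:2612.44291.

\end{thebibliography}

\end{document}
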